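\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Exponential lower bounds for jammed kissing configurations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A kissing configuration is jammed if its points cannot be moved, except all together by a rotation, without decreasing the minimal distance. Kissing configurations of exponential size have been known since the 1950s, but the arguments producing them give no control over contacts, and the infinite families known to be jammed have polynomial size. We prove that every sufficiently large dimension $d$ admits an infinitesimally jammed kissing configuration with minimal angle exactly $60^\circ$ and at least $d^{-13}(2/\sqrt3)^d$ points. Thus jammed configurations reach the best exponential rate known for arbitrary kissing configurations. The construction is a long chain of rotated root systems, each link of which is held in place by the preceding one. Random signs and shifts between the links spread the chain over the sphere without introducing any freedom of motion.
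\end{abstract}

\begin{IEEEkeywords}
Kissing number, jamming, rigidity, root systems, spectral gap.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Call a finite set $C\subset\mathbb S^{d-1}$ a kissing configuration if distinct points of $C$ have inner product at most $\frac12$, and write $\tau_d$ for the maximum of $|C|$. Two points with inner product exactly $\frac12$ are in \emph{contact}. The configuration is \emph{jammed} if every continuous motion of its points along the sphere that never reduces the minimal distance preserves all pairwise distances.

For large $d$, the covering argument of Chabauty, Shannon, and Wyner~\cite{Chabauty,Shannon,Wyner} gives $\tau_d\geq c\sqrt d\,(2/\sqrt3)^d$. Jenssen, Joos, and Perkins~\cite{JJP} gained a factor of order $d$, and Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS} gained a further factor of order $\log d$. The base $2/\sqrt3$ has never been improved. These proofs are greedy or probabilistic, and the resulting configurations need not have a single contact. Lattices are the usual source of configurations with many contacts, but the lattice kissing numbers obtained recently in~\cite{LK,BHLS} are only $\exp(\Theta(\sqrt d))$.

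Jamming of kissing configurations was studied systematically by Cohn, Jiao, Kumar, and Torquato~\cite{CJKT}. They proved it for the root systems $D_d$ ($d\geq4$), $E_6$, $E_7$, $E_8$, for the minimal vectors of the Barnes--Wall lattice in dimension $16$, and for the records then known in dimensions $4$--$12$. Further jammed examples in dimensions $5$ and $16$ are due to Self~\cite{Self} and Takhanov~\cite{Takhanov16}. On the other hand, it was observed in~\cite{CJKT} that large configurations appear to be jammed less and less often as the dimension grows. Several recent records rely on this. Takhanov and Yun~\cite{TY} raised the lower bounds in dimensions $25$--$31$ by moving one block of a configuration against another and filling the holes that open. Deformations also underlie the records of~\cite{TAY} in dimension $12$ and of~\cite{Yang} in dimension $25$.

It is therefore natural to ask whether large configurations in high dimensions are always flexible, or whether a jammed kissing configuration can be exponentially large. The question goes back to~\cite{CJKT}. To our knowledge, the largest family proved to be jammed in all high dimensions is $D_d$, with $2d(d-1)$ points. We obtain the following answer. Infinitesimal jamming, which implies jamming, is defined in Section~\ref{sec:gluing}.

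\begin{theorem}\label{thm:main}
For every sufficiently large $d$ there is an infinitesimally jammed kissing configuration $C_d\subset\mathbb S^{d-1}$ with minimal angle exactly $60^\circ$ and
\begin{equation}
 |C_d|\geq d^{-13}\Bigl(\frac{2}{\sqrt3}\Bigr)^{d}.
 \label{eq:main}
\end{equation}
\end{theorem}

The theorem does not improve the lower bound on $\tau_d$ itself. It shows that the best known lower bound survives, up to a polynomial factor, when every point is required to be locked in place. A larger base in~\eqref{eq:main} would be an exponential improvement of the Chabauty--Shannon--Wyner bound.

The starting point is the triality of $D_4$. If $4$ divides $d$, a block diagonal matrix made of normalized $4\times4$ Hadamard matrices takes $D_d$ to a second copy of $D_d$. The union of the two copies is a kissing configuration, and their common points span $\R^d$, so fixing one copy fixes the other. Section~\ref{sec:gluing} extends this gluing to every large $d$ with the help of $E_7$. Section~\ref{sec:chain} repeats it, with a random signed permutation of coordinates between the steps. The resulting chain is rigid, and what remains is to keep it from running into itself. Nearby links stay apart because their transition matrices have small entries (Section~\ref{sec:near}). Distant links behave like independent random rotations (Section~\ref{sec:far}). Section~\ref{sec:size} combines the two estimates.

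Several ingredients are adapted from other settings. Sums of vectors from matching frames are familiar from concatenated kissing configurations~\cite{ZE}. Spreading a vector by random signs and Hadamard matrices is the device of Ailon and Chazelle~\cite{AC}. Controlling high moments of a random product through a spectral gap follows the theory of random circuits as approximate designs~\cite{BHH}, and our way of producing small rotations is in the spirit of the Solovay--Kitaev argument~\cite{DN}. The final induction is the one behind the Lov\'asz local lemma~\cite{EL}.

\section{Frames and rigid gluing of root systems}
\label{sec:gluing}

From now on the points of a configuration have squared norm $2$. The kissing condition becomes $x^\top y\leq1$, with equality for a contact. An \emph{infinitesimal deformation} of a configuration $C$ with contacts is a map $v\colon C\to\R^d$ such that $x^\top v(x)=0$ for all $x$, and
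\begin{equation}
 \Delta(x,y):=y^\top v(x)+x^\top v(y)\leq0
 \qquad\text{whenever }x^\top y=1.
 \label{eq:deformation}
\end{equation}
The configuration is \emph{infinitesimally jammed} if every such $v$ has the form $v(x)=Ax$ with $A$ skew-symmetric. We use two known facts. The first is due to Connelly and to Roth and Whiteley.

\begin{lemma}[{\cite[Theorem 2.2 and Corollary 3.4]{CJKT}}]\label{lem:known}
An infinitesimally jammed configuration is jammed. The root systems $D_n=\{\pm e_i\pm e_j\mid i\neq j\}\subset\R^n$ for $n\geq4$, and $E_7\subset\R^7$, are infinitesimally jammed.
\end{lemma}

\subsection{Frames}
A \emph{frame} is an orthonormal basis together with its negatives.

\begin{lemma}\label{lem:frames}
In each of $\R^7$ and $\R^8$ there are nine frames $F_0,\ldots,F_8$ such that vectors from different frames have inner product $0$ or $\pm\frac12$, and the following hold.
\begin{enumerate}
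\item[(a)] In $\R^7$, the union of the frames is $E_7/\sqrt2$.
\item[(b)] In $\R^8$, for any two of the frames there are two orthogonal four-dimensional subspaces whose union contains both frames.
\item[(c)] In $\R^8$, every vector of $F_1\cup\cdots\cup F_8$ belongs to a family $u_1\in F_1,\ldots,u_8\in F_8$ with all mutual inner products equal to $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $63$ antipodal pairs of roots of $E_7$ correspond to the nonzero vectors of a six-dimensional symplectic space over $\mathbb F_2$, namely the root lattice modulo twice its dual. Two different pairs are orthogonal exactly when the symplectic form vanishes on them. Identify this space with $\mathbb F_8^2$ and the form with $\operatorname{Tr}(xy'+x'y)$. The nine lines over $\mathbb F_8$ are totally isotropic and partition the nonzero vectors. They give the frames in $\R^7$.

Index the coordinates of $\R^8$ by $\mathbb F_2^3$, and let $F_1$ be the coordinate frame. For a two-dimensional subspace $V\subset\mathbb F_2^3$, consider the vectors with entries $\pm\frac12$ on one coset of $V$ and zeros on the other. Those with an even number of minus signs form a frame, and so do those with an odd number. Let $F_2,\ldots,F_8$ be the seven even frames, and let $F_0$ be one odd frame. Cosets of different subspaces $V$ meet in two points, so the inner products are as claimed.

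For (b), it suffices to give an orthogonal involution of trace zero for which all vectors of both frames are eigenvectors. Let $\chi_V$ change the signs of the coordinates outside $V$. If the two frames involve only one subspace $V$, take $\chi_V$. Otherwise they come from $V\neq V'$ with $V\cap V'=\{0,z\}$. If both are even, take the translation of coordinates by $z$. If the frame from $V$ is odd, compose this translation with $\chi_{V'}$.

Finally, $e_0$ and the seven vectors $\frac12\mathbf 1_V$ form a family as in (c). The group generated by the translations and the maps $\pm\chi_V$ preserves each of $F_1,\ldots,F_8$ and acts transitively on it. This proves (c).
\end{proof}

\subsection{The gluing}
Let $d\geq57$, and write $d=7p+8q$ with $0\leq p\leq7$. Index the coordinates by $\Z_d=\{0,\ldots,d-1\}$ and cut this range into consecutive intervals: first $p$ \emph{short blocks} of length $7$, and then $q$ \emph{long blocks} of length $8$. We use the same words for the corresponding coordinate subspaces. The union $J$ of the short blocks is an interval of length at most $49$.

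Place the frames of Lemma~\ref{lem:frames} in every block so that $F_0$ becomes the coordinate frame. The copies of $F_c$ together form a frame of $\R^d$, again denoted by $F_c$. It consists of the columns of a block diagonal orthogonal matrix $H_c$ and their negatives, and $H_0=I$. We order the coordinates within a long block so that some column of $H_1$ has two consecutive nonzero entries. Define
\begin{equation}
 R=\{\pm e_i\pm e_j\in D_d\mid i,j\text{ are not in a common short block}\},
 \qquad R_c=H_cR\quad(1\leq c\leq8).
 \label{eq:R}
\end{equation}

\begin{lemma}[Rigid gluing]\label{lem:gluing}
Let $J'\subset\Z_d$ have at most one element in $J$ and at most one in each long block. Let $R_0\subset D_d$ contain all roots $\pm e_i\pm e_j$ with $\{i,j\}\not\subset J'$. Then $R_0\cup R_1\cup\cdots\cup R_8$ is a kissing configuration, and every infinitesimal deformation of it that vanishes on $R_0$ vanishes identically.
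\end{lemma}

\begin{proof}
Fix $c\neq c'$, and call the short blocks and the four-dimensional subspaces from Lemma~\ref{lem:frames}(b) \emph{cells}. In a four-dimensional cell, all entries of the transition matrix between $F_c$ and $F_{c'}$ are $\pm\frac12$. Any two of its columns agree in exactly two places, so both frames define the same root system $D_4$ in the cell.

Let $x=u+u'\in R_c$ and $y=w+w'\in R_{c'}$, where $u,u'\in F_c$ and $w,w'\in F_{c'}$. If $u,u'$ lie in different cells, then each of $w,w'$ is orthogonal to at least one of them, and $x^\top y\leq1$. The same holds if $w,w'$ lie in different cells. Otherwise $x$ and $y$ are orthogonal or lie in one cell. That cell is not a short block, because one of $c,c'$ is nonzero. Hence $x$ and $y$ are roots of the same $D_4$, and either $x=y$ or $x^\top y\leq1$. This proves the first assertion.

Now let $v$ be an infinitesimal deformation vanishing on $R_0$.

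\emph{Step 1: the form of $v$ on $R_c$.} Fix $c\geq1$ and use the columns of $H_c$ as the coordinate basis, so that $R_c$ becomes $R$. Call $\Sigma\subset\Z_d$ admissible if it consists of all long blocks and one index from each short block. Then $R$ contains the whole root system of type $D$ in $\R^\Sigma$, and the projection of $v$ to $\R^\Sigma$ is an infinitesimal deformation of that system. By Lemma~\ref{lem:known}, this projection is given by a skew-symmetric matrix. Its $(i,j)$ entry is $v(e_i+e_j)_i$, which does not depend on $\Sigma$. Collect these entries in a skew-symmetric matrix $A_c$, putting zeros where $i,j$ lie in one short block.

The map $\tilde v(x)=v(x)-A_cx$ is an infinitesimal deformation of $R$. For $x=\pm e_i\pm e_j$, the coordinate $\tilde v(x)_l$ vanishes whenever $\{i,j,l\}$ lies in an admissible set. It can therefore be nonzero only if $l\notin\{i,j\}$ and $l$ shares a short block with $i$ or with $j$.

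Take $i\neq l$ in a short block and a frame vector $u'$ outside that block. For all signs $s,t$, the points $u'+se_i$ and $u'+te_l$ are in contact, so
\[
 t\,\tilde v(u'+se_i)_l+s\,\tilde v(u'+te_l)_i\leq0 .
\]
The four left-hand sides add up to zero, so all of them vanish. Thus $s\,\tilde v(u'+se_i)_l=-t\,\tilde v(u'+te_l)_i$, and this number depends on neither $s$ nor $t$. Take it as the $(l,i)$ entry of a block diagonal skew-symmetric matrix $B_c^{u'}$, which we set to zero on the long blocks and on the block of $u'$. Returning to the original basis, we obtain
\begin{equation}
 v(u+u')=A_c(u+u')+B_c^{u'}u+B_c^{u}u'
 \qquad(u,u'\in F_c,\ u+u'\in R_c).
 \label{eq:form}
\end{equation}
This also holds for $c=0$, with all matrices zero. It remains to prove that all the matrices vanish for $c\geq1$.

\emph{Step 2: long blocks.} The roots in the four-dimensional cells of the pair $(0,c)$ belong to $R_0\cap R_c$ and span all long blocks. By~\eqref{eq:form}, $A_c$ annihilates them. Hence $A_c$ can have nonzero entries only between two different short blocks.

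\emph{Step 3: two short blocks.} Fix $c\neq c'$ and two short blocks $\beta\neq\beta'$. For any block, call $(u,w)$ a \emph{close pair} in it if $u\in F_c$ and $w\in F_{c'}$ lie in the block and $u^\top w=\frac12$. Choose close pairs $(u,w)$ in $\beta$ and $(u',w')$ in $\beta'$, independently and uniformly. Every vector has four partners, and their sum is twice the vector. Therefore
\begin{equation}
 \E[w\mid u]=\tfrac12u,\qquad \E[u\mid w]=\tfrac12w,\qquad \E u=\E w=0,
 \label{eq:partners}
\end{equation}
and likewise for $(u',w')$. Since $|J'\cap J|\leq1$, we have $u+u'\in R_c$ and $w+w'\in R_{c'}$, even if $c$ or $c'$ is zero. These points are in contact. With $A=A_c-A_{c'}$, formula~\eqref{eq:form} turns~\eqref{eq:deformation} into $\Delta_1+\Delta_2+\Delta_3\leq0$, where
\[
 \Delta_1=w'^\top Au+w^\top Au',\qquad
 \Delta_2=w^\top(B_c^{u'}-B_{c'}^{w'})u,\qquad
 \Delta_3=w'^\top(B_c^{u}-B_{c'}^{w})u'.
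\]
By~\eqref{eq:partners}, if $B$ is a fixed skew-symmetric matrix, then $w^\top Bu$ is orthogonal in $L^2$ to every function of $u$ and to every function of $w$. For fixed $(u',w')$, both $\Delta_1$ and $\Delta_3$ are sums of such functions, so $\Delta_2$ is orthogonal to both. Symmetrically, $\Delta_3$ is orthogonal to $\Delta_1$. All three terms have mean zero. Their nonpositive sum is therefore zero, and orthogonality gives $\Delta_1=\Delta_2=\Delta_3=0$.

In particular, $0=\E[\Delta_1\mid u,w']=\frac34w'^\top Au$. Taking $c'=0$ and using Step 2, we get $A_c=0$ for every $c$.

Next, the close pairs in $\beta'$ form a connected bipartite graph. Indeed, two orthogonal vectors of $F_c$ each have four nonzero coordinates out of seven in the basis $F_{c'}$. Their supports overlap, and by orthogonality their signs agree somewhere, so they have a common partner. Thus $\Delta_2=0$ implies
\begin{equation}
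 w^\top(B_c^{u'}-B_{c'}^{w'})u=0
 \label{eq:short-short}
\end{equation}
for every close pair $(u,w)$ in $\beta$ and for \emph{all} $u'\in F_c$, $w'\in F_{c'}$ in $\beta'$.

\emph{Step 4: reduction to $E_7$.} Let $\beta$ be a short block and $\beta'$ any other block. Choose $u'_c\in F_c$ in $\beta'$ for $1\leq c\leq8$: arbitrarily if $\beta'$ is short, and as in Lemma~\ref{lem:frames}(c) if it is long. In both cases one of these vectors may be prescribed. Put $B_0=0$ and $B_c=B_c^{u'_c}$. We claim that, for all $c\neq c'$,
\begin{equation}
 w^\top(B_c-B_{c'})u\leq0\qquad\text{for every close pair }(u,w)\text{ in }\beta.
 \label{eq:E7}
\end{equation}
For short $\beta'$ this is~\eqref{eq:short-short}. For long $\beta'$ and $c,c'\geq1$, it is~\eqref{eq:deformation} for the contact between $u+u'_c$ and $w+u'_{c'}$. If instead one index is zero, say $c'=0$, use the contact between $u+u'_c$ and $w+w'$, where $w'\in F_0$ is a partner of $u'_c$ whose index is outside $J'$. At least three of the four partners qualify.

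By~\eqref{eq:E7}, the map sending $u\in F_c$ to $B_cu$ is an infinitesimal deformation of the copy of $E_7$ in $\beta$. It is linear by Lemma~\ref{lem:known}, and it vanishes on $F_0$, so it is zero. Hence every $B_c^{u'}$ vanishes on every short block, and $v=0$.
\end{proof}

\section{The chain}
\label{sec:chain}

In what follows, $d$ is sufficiently large. Let $a$ be the least prime greater than $48$ that does not divide $d$. Since $d$ has at most $\log_2d$ prime divisors, Chebyshev's estimate gives $a\leq(\ln d)^2$. Set
\begin{equation}
 k=\lceil\log_2\ln d\rceil,\qquad L=d^{10},
 \qquad\text{so that}\quad a^k\leq d\quad\text{and}\quad4^k\geq(\ln d)^2 .
 \label{eq:parameters}
\end{equation}
Let $P$ be the permutation matrix $e_i\mapsto e_{ai}$, and put $S=H_1P$. Let $\mathcal G$ be the group of signed cyclic shifts $e_i\mapsto\sigma_ie_{i+h}$, where $h\in\Z_d$ and $\sigma\in\{\pm1\}^d$. Choose $Z_1,Z_2,\ldots\in\mathcal G$ independently and uniformly, and define
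\begin{equation}
 Q_1=I,\qquad Q_{t+1}=Q_tSZ_t,\qquad
 K_{t,c}=Q_tH_cR\quad(1\leq c\leq8),\qquad K_{1,0}=D_d .
 \label{eq:chain}
\end{equation}
We call the sets $K_{t,c}$ \emph{bodies}. The \emph{link} $X_t$ is the union of the bodies with first index $t$. It has at most $18d^2$ points and is determined by $Z_1,\ldots,Z_{t-1}$.

Two bodies are \emph{neighbours} if they belong to the same link, or if one is $K_{t,1}$ and the other belongs to $X_{t+1}$. Two links \emph{collide} if some body of the first and some body of the second are not neighbours and contain points $x$ and $y$, respectively, with $x^\top y>1$. The case $x=y$ is included.

\begin{lemma}\label{lem:chain}
If no two of $X_1,\ldots,X_N$ collide, then their union is an infinitesimally jammed kissing configuration with minimal angle $60^\circ$ and at least $Nd^2$ points.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gluing} applies to $X_1$ with $R_0=D_d$. It also applies to $Q_{t+1}^{-1}(K_{t,1}\cup X_{t+1})$, with
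\[
 R_0=(PZ_t)^{-1}R,\qquad J'=\{i\mid a(i+h)\in J\},
\]
where $h$ is the shift of $Z_t$. To check this, suppose that two elements of $J'$ lie in $J$ or in one long block. Their difference $\delta$ satisfies $0<|\delta|\leq48$, and $a\delta$ is congruent modulo $d$ to an integer of absolute value at most $48$. This is impossible, since $48<|a\delta|<d-48$.

Thus neighbouring bodies satisfy the kissing condition, and all other pairs of bodies do so by assumption. Given an infinitesimal deformation of the union, subtract an infinitesimal rotation so that it vanishes on $K_{1,0}$, as Lemma~\ref{lem:known} allows. By Lemma~\ref{lem:gluing} it then vanishes on $X_1$, then on $X_2$, and so on. Finally, no two of the bodies $K_{1,2},\ldots,K_{N,2}$ are neighbours. They are therefore disjoint, and each has $|R|\geq d^2$ points.
\end{proof}

\section{The case of nearby links}
\label{sec:near}

Call an orthogonal matrix \emph{spreading} if it is block diagonal and its entries belong to $\{0,\pm\frac12\}$. The matrices $H_c^\top H_{c'}$ with $c\neq c'$ are spreading.

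\begin{lemma}\label{lem:paths}
Let $M_1,\ldots,M_j$ be spreading, where $j\leq k$, and let $Y_1,\ldots,Y_{j-1}\in\mathcal G$. In the expansion of any entry of
\[
 M_j\,PY_{j-1}\,M_{j-1}\cdots PY_1\,M_1
\]
as a sum of products of entries of the factors, at most one term is nonzero. In particular, every entry is $0$ or $\pm2^{-j}$.
\end{lemma}

\begin{proof}
Follow a basis vector through the product. The factor $M_l$ changes its index by some $\delta_l\in[-7,7]$, and each $PY_l$ acts on indices by an affine map with multiplier $a$. The final index is a constant plus $\sum_la^{j-l}\delta_l$ modulo $d$. If two sequences $\delta,\delta'$ lead to the same index, then $\sum_la^{j-l}(\delta_l-\delta'_l)$ is a multiple of $d$ of absolute value less than $a^j\leq d$. Hence it is zero. As $|\delta_l-\delta'_l|<a$, the sequences coincide.
\end{proof}

\begin{lemma}\label{lem:near}
For $s<t$, the event that $X_s$ and $X_t$ collide depends only on $Z_s,\ldots,Z_{t-1}$ and has probability at most
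\begin{equation}
 \varepsilon_1=144\,d^2\exp\bigl(-(\ln d)^2/32\bigr).
 \label{eq:eps1}
\end{equation}
\end{lemma}

\begin{proof}
The inner products between $K_{s,c}$ and $K_{t,c'}$ have the form $x^\top Wy$, where $x,y\in D_d$ and
\[
 W=(H_c^\top H_1)\,PZ_s\,H_1\,PZ_{s+1}\cdots H_1\,PZ_{t-1}\,H_{c'} .
\]
They are at most $1$ provided that all entries of $W$ have absolute value at most $\frac14$. The first factor is the identity if $c=1$ and is spreading otherwise. If the bodies are not neighbours, the number $j$ of spreading factors is therefore at least $2$. For $j\leq k$, Lemma~\ref{lem:paths} gives the required bound on the entries.

For $j>k$, write $W=W'PZ_lW''$, where $W'$ contains exactly $k$ spreading factors, and condition on everything except the signs $\sigma_i$ of $Z_l$. An entry of $W$ then has the form $\sum_i\sigma_i\alpha_i\gamma_i$ with $|\alpha_i|\leq2^{-k}$ and $\sum_i\gamma_i^2=1$. By Hoeffding's inequality, its absolute value exceeds $\frac14$ with probability at most $2\exp(-4^k/32)$. There are $d^2$ entries and at most $72$ pairs $(c,c')$.
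\end{proof}

\section{The case of distant links}
\label{sec:far}

The bound~\eqref{eq:eps1} can be summed over polynomially many links, but not over the whole chain. For links at distance at least $L$ we prove that the probability of a collision has the same exponential order as the measure of a cap of radius $60^\circ$.

\subsection{The spectral gap}
Put $n=\lfloor d/6\rfloor$. Let $\mathcal H$ be the space of homogeneous polynomials of degree $2n$, restricted to $\mathbb S^{d-1}$ and equipped with the $L^2$ norm of the uniform probability measure. It contains the constants. Let $\mathcal H_0$ be its subspace of functions of mean zero, and define
\begin{equation}
 (Tf)(y)=\E_{Z\in\mathcal G}\,f(SZy).
 \label{eq:T}
\end{equation}
Thus $Tf$ is the orthogonal projection of $f\circ S$ onto the $\mathcal G$-invariant functions, and $T$ preserves $\mathcal H_0$.

\begin{lemma}\label{lem:gap}
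For every $f\in\mathcal H_0$ we have $\|T^{k+1}f\|^2\leq(1-d^{-17/2})\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$, put $f_j=T^jf$, and define $\eta\geq0$ by $\eta^2=1-\|f_{k+1}\|^2$. By Pythagoras' theorem,
\[
 \|f_j\circ S-f_{j+1}\|^2=\|f_j\|^2-\|f_{j+1}\|^2\leq\eta^2 .
\]
Hence the $\mathcal G$-invariant function $\varphi=f_1$ satisfies
\begin{equation}
 \|\varphi-f_{k+1}\circ S^{-k}\|\leq k\eta,\qquad \|\varphi\|^2\geq1-\eta^2 .
 \label{eq:phi}
\end{equation}
For $g\in\operatorname{O}(d)$, set $\omega(g)=\|\varphi\circ g-\varphi\|$. Then $\omega(gg')\leq\omega(g)+\omega(g')$, and $\omega$ vanishes on $\mathcal G$. We bound $\omega$ successively on one reflection, on one small rotation, and on all of $\operatorname{SO}(d)$. Write $r_u=I-2uu^\top$ for a unit vector $u$.

\emph{A reflection.} Some column of $H_1$ is nonzero in two consecutive rows $b,b+1$. By Lemma~\ref{lem:paths}, there is no cancellation in the product $S^k=H_1(PS^{k-1})$, so some column $u_0$ of $S^k$ is also nonzero in both rows. This column has $4^k$ nonzero entries, each of absolute value $\xi_0=2^{-k}$. The function $f_{k+1}$ is invariant under coordinate reflections, so $f_{k+1}\circ S^{-k}$ is invariant under $r_{u_0}$. By~\eqref{eq:phi}, $\omega(r_{u_0})\leq2k\eta$.

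\emph{A small rotation.} Put $\xi_l=2\xi_{l-1}^2$, and let $j$ be the first index with $\xi_j\leq1/d$. Since $1/d<\xi_0\leq\frac14$, we have $j\geq1$ and $\xi_j>2/d^2$. Moreover $2\xi_j=(2\xi_0)^{2^j}\leq2^{-2^j}$, which gives $2^j\leq2\log_2d$. In particular $j<4^k$, so we can choose distinct indices $i_1,\ldots,i_j$ in the support of $u_0$, all different from $b+1$, with $i_j=b$. Define
\[
 u_l=r_{u_{l-1}}e_{i_l}=e_{i_l}-2(u_{l-1})_{i_l}u_{l-1}\qquad(1\leq l\leq j).
\]
By induction, $u_l$ has entry $1-\xi_l$ at $i_l$, and entries $\pm\xi_l$ on the part of the support of $u_0$ outside $\{i_1,\ldots,i_l\}$. Also $r_{u_l}=r_{u_{l-1}}r_{e_{i_l}}r_{u_{l-1}}$, so $\omega(r_{u_l})\leq2\omega(r_{u_{l-1}})$.

Let $u=u_j$ and $\theta=\arcsin\xi_j\leq\pi/(2d)$. Let $\bar u$ be the unit vector obtained from $u$ by setting its coordinate $b+1$ to zero and normalizing, and put $A=\bar ue_{b+1}^\top-e_{b+1}\bar u^\top$. Then $A_{b,b+1}\geq\frac12$. The angle between $u$ and $e_{b+1}$ is $\frac\pi2\pm\theta$, so
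\begin{equation}
 \rho:=(r_ur_{e_{b+1}})^2=\exp(\pm4\theta A),\qquad \omega(\rho)\leq2^{j+2}k\eta .
 \label{eq:rho}
\end{equation}

\emph{All rotations.} For a skew-symmetric matrix $B$, let $\partial_B\varphi=\frac{\mathrm d}{\mathrm ds}\,\varphi\circ\exp(sB)\big|_{s=0}$. This expression is linear in $B$. Since $A$ generates the rotations of a plane at unit speed, the operator $\partial_A$ on $\mathcal H$ is skew-adjoint with eigenvalues $\mathrm i\nu$, where $\nu\in\Z$ and $|\nu|\leq2n$. For these $\nu$ we have $4\theta|\nu|\leq\pi$, and hence $|e^{4\mathrm i\theta\nu}-1|\geq\frac8\pi\theta|\nu|\geq2\xi_j|\nu|$. Expanding $\varphi$ in eigenfunctions and using~\eqref{eq:rho}, we get
\[
 \|\partial_A\varphi\|\leq\frac{\omega(\rho)}{2\xi_j}\leq2^jkd^2\eta .
\]
Let $D=\operatorname{diag}(\sigma)$ be a uniformly random sign matrix. As $\varphi\circ D=\varphi$, we have $\|\partial_{DAD}\varphi\|=\|\partial_A\varphi\|$. Furthermore,
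\[
 \E\,[\sigma_b\sigma_{b+1}DAD]=A_{b,b+1}\,G_b,\qquad G_b:=e_be_{b+1}^\top-e_{b+1}e_b^\top .
\]
It follows that
\[
 \|\partial_{G_b}\varphi\|\leq2^{j+1}kd^2\eta\leq\lambda:=4k(\log_2d)\,d^2\eta .
\]
Since $\varphi$ is invariant under cyclic shifts, this bound holds for every $b$. Thus $\omega(\exp(sG_b))\leq\pi\lambda$ for $|s|\leq\pi$. By Givens elimination, every $g\in\operatorname{SO}(d)$ is a product of at most $d^2/2$ rotations of this form, so $\omega(g)\leq\pi d^2\lambda/2$.

The average of $\varphi\circ g$ over $\operatorname{SO}(d)$ is the mean of $\varphi$, which is zero. Therefore $\|\varphi\|\leq\pi d^2\lambda/2$, and~\eqref{eq:phi} gives
\[
 1-\eta^2\leq(2\pi k\log_2d)^2d^8\eta^2 .
\]
For large $d$ this forces $\eta^2\geq d^{-17/2}$.
\end{proof}

\subsection{The tail bound}

\begin{lemma}\label{lem:far}
Let $W=SZ_1SZ_2\cdots SZ_L$. For all $y,z\in\mathbb S^{d-1}$,
\begin{equation}
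 \Pr\bigl(z^\top Wy>\tfrac12\bigr)\leq2\Bigl(\frac{\sqrt3}{2}\Bigr)^d .
 \label{eq:tail}
\end{equation}
\end{lemma}

\begin{proof}
The mean of $(z^\top x)^{2n}$ over $x\in\mathbb S^{d-1}$ is
\[
 \mu=\frac{\Gamma(n+\frac12)\,\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(n+\frac d2)} .
\]
The function $f(x)=(z^\top x)^{2n}-\mu$ lies in $\mathcal H_0$ and has norm at most $1$. By Lemma~\ref{lem:gap},
\[
 \|T^Lf\|\leq\exp\Bigl(-\tfrac12d^{-17/2}\Bigl\lfloor\frac{L}{k+1}\Bigr\rfloor\Bigr)\leq10^{-d}.
\]
The space $\mathcal H$ is invariant under rotations, so the sum of the squares of an orthonormal basis is the constant $\dim\mathcal H=\binom{d+2n-1}{2n}\leq4^d$. By the Cauchy--Schwarz inequality, $|\psi(y)|\leq2^d\|\psi\|$ for every $\psi\in\mathcal H$. Iterating~\eqref{eq:T} now gives
\[
 \E\,(z^\top Wy)^{2n}=\mu+(T^Lf)(y)\leq\mu+5^{-d}.
\]
By Markov's inequality, the probability in~\eqref{eq:tail} is at most $4^n\mu+4^n5^{-d}$. The second term is at most $3^{-d}$. Since $n=d/6+O(1)$, Stirling's formula gives
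\[
 4^n\mu\sim\sqrt2\,\Bigl(\frac{8n}{2n+d}\Bigr)^{n}\Bigl(\frac{d}{2n+d}\Bigr)^{(d-1)/2}
 \sim\sqrt{\frac83}\,\Bigl(\frac{\sqrt3}{2}\Bigr)^d,
\]
and $\sqrt{8/3}<2$.
\end{proof}

\section{The size of the chain}
\label{sec:size}

We now prove Theorem~\ref{thm:main}. Set
\[
 \varepsilon_2=2(18d^2)^2\Bigl(\frac{\sqrt3}{2}\Bigr)^d,\qquad
 N=\Bigl\lfloor\frac1{6L\varepsilon_2}\Bigr\rfloor
  =\Bigl\lfloor\frac{d^{-14}}{3888}\Bigl(\frac2{\sqrt3}\Bigr)^d\Bigr\rfloor .
\]
Let $\mathcal E_t$ be the event that no two of $X_1,\ldots,X_t$ collide, and let $p_t=\Pr(\mathcal E_t)$. Then $p_1=1$. We show by induction that
\begin{equation}
 p_t\geq\Bigl(1-\frac1L\Bigr)p_{t-1}\qquad(2\leq t\leq N).
 \label{eq:induction}
\end{equation}

Put $t_0=\max(1,t-L)$ and condition on $Z_1,\ldots,Z_{t_0-1}$. This determines $Q_{t_0}$, the links $X_1,\ldots,X_{t_0}$, and whether $\mathcal E_{t_0}$ occurs. Consider a link $X_s$ with $s<t$. If $s>t-L$, then $s\geq t_0$, and by Lemma~\ref{lem:near} the conditional probability that $X_s$ collides with $X_t$ is at most $\varepsilon_1$. If $s\leq t-L$, then $X_s$ is fixed and $Q_t=Q_{t_0}W$, where $W$ is distributed as in Lemma~\ref{lem:far}. Applying that lemma to each of the at most $(18d^2)^2$ pairs of points bounds the conditional probability by $\varepsilon_2$.

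Since $\mathcal E_{t-1}\subset\mathcal E_{t_0}$, and since $\varepsilon_1$ decays faster than any power of $d$,
\[
 p_{t-1}-p_t\leq(L\varepsilon_1+N\varepsilon_2)\,p_{t_0}\leq\frac{p_{t_0}}{3L}.
\]
The induction hypothesis gives $p_{t_0}\leq(1-1/L)^{-(L-1)}p_{t-1}\leq3p_{t-1}$, and~\eqref{eq:induction} follows.

Hence $p_N>0$, so for some choice of $Z_1,\ldots,Z_{N-1}$ no two links collide. By Lemma~\ref{lem:chain},
\[
 C_d=\frac1{\sqrt2}\,(X_1\cup\cdots\cup X_N)
\]
is then an infinitesimally jammed kissing configuration with minimal angle $60^\circ$. For all sufficiently large $d$ its size satisfies
\begin{equation}
 |C_d|\geq Nd^2\geq d^{-13}\Bigl(\frac2{\sqrt3}\Bigr)^d .
\end{equation}

\end{document}
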